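\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Absolute Continuity for Periodic Schr\"odinger Systems\\
with Non-Commuting Vector Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a system $-\Delta+A\cdot D+B$ in $\R^d$, $d\ge2$, with
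smooth periodic matrix coefficients has no eigenvalues if, for every
complex null vector $\theta$, the matrices $\theta\cdot A(x)$ generate
a solvable Lie algebra. The size and the mean of $A$ are unrestricted,
and $B$ is arbitrary. In the self-adjoint case the spectrum is purely
absolutely continuous. This gives a non-commutative analogue of
Sobolev's argument for periodic magnetic fields, of the kind sought by
Kuchment and Levendorski\u{\i}. It applies to spin--orbit couplings of
any strength and to Dirac operators with an anomalous moment.
In the plane we obtain a complete classification: a complex-linear class
of vector potentials excludes flat bands if and only if it generates
a solvable Lie algebra. Necessity is proved only for $d=2$.

The proof triangularizes the transport operator in each null direction.
Along a Diophantine line of complex quasimomenta, an $N\times N$ system
then has at most $N$ resonances in a large Fourier box, and these can be
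avoided in all boxes at once. The planar flat bands are obtained by
realizing an unstable holomorphic bundle through rapidly oscillating
gauge transformations.
\end{abstract}

\section{Introduction}

The absolute continuity problem for a periodic operator asks whether one
of its Bloch bands can be constant. We study this problem for
Schr\"odinger systems whose vector potential takes values in
non-commuting matrices. We give an algebraic condition that rules out
constant bands in every dimension, and show that it is optimal in the plane.

\subsection{The periodic system and the spectral problem}

Let $d\ge2$, let $\Gamma\subset\R^d$ be a lattice, and put
$\T=\R^d/\Gamma$. Denote by $\M_N$ the complex $N\times N$ matrices.
For $A_1,\dots,A_d,B\in C^\infty(\T;\M_N)$, consider
\begin{equation}\label{eq:H}
H=-\Delta+A(x)\cdot D+B(x),\qquad D=-i\nabla,
\end{equation}
in $L^2(\R^d;\C^N)$, with domain $H^2(\R^d;\C^N)$.
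This includes the Hamiltonian $(D+\mathcal A)^2+V$ of a particle in a
periodic gauge field, for which $A=2\mathcal A$.
An eigenvalue of $H$ is called a \emph{flat band}.
If $H$ is self-adjoint, its spectrum is purely absolutely continuous
exactly when it has no flat band.

A vector $\theta\in\C^d$ is \emph{null} if $\sum_j\theta_j^2=0$.
We call $A$ \emph{null-solvable} if, for every null vector $\theta$, the set
\begin{equation}\label{eq:solvable}
\{\theta\cdot A(x):x\in\T\}\subset\M_N
\end{equation}
generates a solvable Lie algebra. By Lie's theorem, this means that the
matrices \eqref{eq:solvable} are upper triangular in a common basis.
The basis may depend on $\theta$. In particular, the matrices $A_j(x)$
themselves may generate all of $\mathfrak{sl}_N(\C)$.

\subsection{Previous results and contributions}

Thomas \cite{Thomas} proved absolute continuity for periodic electric
potentials by continuing the quasimomentum into the complex domain.
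Scalar magnetic potentials of arbitrary size were treated by Birman and
Suslina for $d=2$ \cite{BS2} and by Sobolev for $d\ge3$ \cite{Sobolev}.
Sobolev's argument gauges away most Fourier modes of the potential and
confines the remaining ones to a small tail.
Danilov \cite{DanilovS} lowered the regularity assumptions.
For the Dirac operator in dimension $d\ge3$, the corresponding theorems
allow a magnetic potential together with potentials that commute or
anticommute with all the Dirac matrices \cite{BSD,DanilovD}.
We refer to \cite{KuchmentSurvey} for a survey.

Kuchment and Levendorski\u{\i} \cite{KL1,KL2} reduced the cases then known
to a single matrix operator of Schr\"odinger type, whose local model is
a scalar $\bar\partial$-equation. They observed that other systems,
including the Dirac operator with a general matrix potential, lead to a
matrix $\bar\partial$-equation, and that a holomorphic vector bundle
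obstructs its solution. In \cite[Section~4]{KL1} they asked whether
Sobolev's argument has a non-commutative analogue.

Such an analogue must involve some hypothesis. The chiral model of
twisted bilayer graphene is a planar Dirac operator with a non-abelian
periodic potential, and it has flat bands at special couplings
\cite{TKV,BEWZ}. The relation of these bands to holomorphic bundles is
discussed in \cite{PM,YM}.

Theorem~\ref{thm:A} provides the analogue for all null-solvable
potentials. We know of no earlier result for this class, or for the
spin--orbit couplings of Corollary~\ref{cor:spin} at arbitrary strength.
Theorem~\ref{thm:B} shows that the graphene example belongs to a general
phenomenon, since every nonsolvable complex-linear class in the plane
contains a flat band. Together, the two theorems answer the question
completely for such classes when $d=2$.

\subsection{Main results}

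\begin{theorem}\label{thm:A}
Let $d\ge2$ and $N\ge1$, and suppose that $A$ is null-solvable.
Then, for every $B\in C^\infty(\T;\M_N)$, the operator \eqref{eq:H} has
no eigenvalues. If $H$ is self-adjoint, its spectrum is purely
absolutely continuous.
\end{theorem}

\begin{remark}
No triangular structure is required of $B$, and the first assertion
does not require self-adjointness.
\end{remark}

For $d=2$, a pair of Hermitian matrices $(A_1,A_2)$ is determined by the
single complex matrix $A_1+iA_2$. Complex subspaces of $\M_N$ correspond
to real-linear classes of pairs that are invariant under
$(A_1,A_2)\mapsto(-A_2,A_1)$.

\begin{theorem}\label{thm:B}
Let $d=2$, and let $\mathfrak v\subset\M_N$ be a complex subspace.
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every self-adjoint operator \eqref{eq:H} such that $A_1+iA_2$
takes values in $\mathfrak v$ has purely absolutely continuous spectrum.
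\item[(ii)] The Lie algebra generated by $\mathfrak v$ is solvable.
\end{enumerate}
If \textup{(ii)} fails, the class in \textup{(i)} contains a nonnegative
operator for which $0$ is an eigenvalue.
\end{theorem}

\begin{remark}
Tensor products of planar examples show that the hypothesis of
Theorem~\ref{thm:A} cannot be omitted in any even dimension.
For $d\ge3$, however, we do not prove that every class violating the
hypothesis contains a flat band.
\end{remark}

The next three results apply the method to operators of mathematical
physics. All coefficients are smooth and $\Gamma$-periodic.

\begin{corollary}\label{cor:spin}
The conclusions of Theorem~\ref{thm:A} hold in the following cases.
\begin{enumerate}
\item[(i)] $A_j(x)=C_j+a_j(x)I$, where the $C_j$ are arbitrary constant
matrices and the $a_j$ are scalar functions.
\item[(ii)] $d=3$ and $A(x)=a(x)I+S\times E(x)+b(x)S$, where
$S=(S_1,S_2,S_3)$ are the spin matrices of any spin, $a$ and $E$ are
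vector fields, and $b$ is a scalar function.
\end{enumerate}
\end{corollary}

Case (i) contains all constant Rashba and Dresselhaus couplings in the
presence of periodic electric and magnetic potentials.
Case (ii) contains the spin--orbit term $S\cdot(E(x)\times D)$ and the
Weyl term $b(x)S\cdot D$. The field $E$ need not be a gradient or have
mean zero.

Let $\sigma_j$ be the Pauli matrices, and write the Dirac matrices as
$\alpha_j=\sigma_1\otimes\sigma_j$.

\begin{corollary}\label{cor:dirac}
Let $d=3$, let $\Xi\in\M_2$ be a constant Hermitian matrix, and put
\begin{equation}\label{eq:V}
V(x)=W(x)\otimes I+\sum_{j=1}^3
\bigl(a_j(x)\sigma_1+F_j(x)\Xi\bigr)\otimes\sigma_j,
\end{equation}
where $W$ is a Hermitian matrix function and $a,F$ are real vector
fields. Then $\alpha\cdot D+V$ has purely absolutely continuous spectrum.
\end{corollary}

The case $F=0$ is covered by \cite{DanilovD}. The choice $\Xi=I$ adds an
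axial vector potential. The choices $\Xi=\sigma_2$ and $\Xi=\sigma_3$
add the electric and the magnetic coupling of an anomalous moment,
respectively.

Call a function \emph{layered} if it depends only on $n_*\cdot x$,
for a fixed nonzero vector $n_*$ of the dual lattice.
For layered potentials, no solvability is needed.

\begin{proposition}\label{prop:layered}
The conclusions of Theorem~\ref{thm:A} hold for every layered $A$ and
every $B$. In particular, the elasticity operator
\[
u\mapsto-\rho^{-1}\Div\bigl(\lambda(\Div u)I+\mu(\nabla u+\nabla u^T)\bigr)
\quad\text{in }L^2(\R^d,\rho\,dx;\C^d)
\]
has purely absolutely continuous spectrum if $\lambda$ and $\mu$ are
layered in the same direction, $\mu>0$, $\lambda+2\mu>0$, and $\rho>0$
is an arbitrary periodic density.
\end{proposition}

\subsection{Proof strategy}

Following Thomas, we seek one complex quasimomentum $k$ at which the
Bloch operator is injective. We take $k=(s+i\tau)\nu$, where $\nu$ is a
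Diophantine unit vector and $\tau$ is large. The largest Fourier
coefficient of a null solution lies near a frequency $\tau\omega$ with
$\omega\perp\nu$. Near that frequency, the leading part of the equation
is the transport operator $\theta\cdot(2D+A)$, with $\theta=\omega+i\nu$.

Null-solvability and the scalar gauge transformations of
\cite{Sobolev,KL2} make this operator triangular, with constant
diagonal entries. For a real scalar potential these constants can be
absorbed into $k$. For a system they differ from one another and vary
with $\theta$. For example, the constant coupling $\sigma\cdot(E\times D)$
gives the values $\pm iE\cdot\theta$. We therefore do not attempt to
invert the transport operator uniformly in $\theta$.

Instead, we restrict the full operator to Fourier boxes whose size is
a small power of $\tau$. Each box contains at most $N$ resonant sites.
Counting zeros of determinants gives one value of $s$ at which all the
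restricted operators have polynomially bounded inverses. A shell without
resonant sites then separates the box from its exterior, with an error
smaller than any power of $\tau$. This use of separated resonances and
parameter exclusion comes from the small-divisor methods of
Fr\"ohlich--Spencer \cite{FS} and Craig--Wayne \cite{CW}.
Here a single scale suffices.

For Theorem~\ref{thm:B}, we start from an unstable bundle associated with
a copy of $\mathfrak{sl}_2(\C)$. A Kuranishi-type slice \cite{Kuranishi}
places it in a finite-dimensional family whose flat band survives every
small perturbation of the family. We then move the family into
$\mathfrak v$, removing one Lie bracket at a time. The oscillations used
for this purpose are modeled on those that generate brackets in ordinary
differential equations \cite{KJ}.

\subsection{Notation and conventions}

The dot product is complex bilinear, and $\jb{m}=1+|m|$.
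The dual lattice is
$\Lambda=\{n:n\cdot\gamma\in2\pi\mathbb Z\text{ for all }\gamma\in\Gamma\}$,
and $u=\sum_{n\in\Lambda}\widehat u(n)e^{in\cdot x}$.
An operator $M$ on $\T$ is identified with its Fourier matrix
$M(m,m')\in\M_N$. For a finite set $\Omega\subset\Lambda$, we write
$M_\Omega$ for the restriction of this matrix to $\Omega\times\Omega$,
and set
\begin{equation}\label{eq:norm}
\|M_\Omega\|_p=\sum_{l\in\Lambda}\jb{l}^p
\max_{\substack{m,m'\in\Omega\\ m-m'=l}}|M(m,m')|,\qquad p\ge0.
\end{equation}
The maximum of the empty set is zero. These norms are submultiplicative
and dominate the operator norm on $\ell^\infty(\Omega;\C^N)$.
Constants may depend on $A$, $B$, $\Gamma$ and the direction fixed in
\eqref{eq:dioph}. They never depend on $\tau$, $\theta$ or the center
of a Fourier box.

\section{Floquet reduction and triangular gauges}\label{sec:gauge}

This section recalls the Floquet criterion for eigenvalues and puts the
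transport operators in triangular form.

\subsection{The Bloch operators}

For $k\in\C^d$, define on $\T$
\begin{equation}\label{eq:Hk}
H(k)=(D+k)\cdot(D+k)+A\cdot(D+k)+B.
\end{equation}
We use the following standard facts; see
\cite[Chapter~4]{KuchmentBook}, \cite{KuchmentSurvey} and \cite{GN}.
\begin{enumerate}
\item[(F1)] A number $z$ is an eigenvalue of $H$ if and only if $H(k)-z$
has a nonzero kernel for every $k\in\R^d$. In that case the kernel is
nonzero for every $k\in\C^d$.
\item[(F2)] A self-adjoint elliptic system with smooth periodic
coefficients has no singular continuous spectrum.
\end{enumerate}

\subsection{Transport in the null directions}

Fix a unit vector $\nu\in\R^d$ and a constant $c_0>0$ such that
\begin{equation}\label{eq:dioph}
|\nu\cdot n|\ge c_0\jb{n}^{-d},\qquad n\in\Lambda\setminus\{0\}.
\end{equation}
Almost every $\nu$ has this property for some $c_0$, by the
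Borel--Cantelli lemma. Let $\mathbb S$ be the unit sphere of the real
hyperplane $\nu^\perp$, and put
\[
\Theta=\{\omega+i\nu:\omega\in\mathbb S\},\qquad
T_\theta=\theta\cdot(2D+A).
\]
Every $\theta\in\Theta$ is null and satisfies
\begin{equation}\label{eq:divisors}
\theta\cdot\nu=i,\qquad
|\theta\cdot n|\ge c_0\jb{n}^{-d}\quad(n\in\Lambda\setminus\{0\}).
\end{equation}

We say that $A$ \emph{admits triangular gauges} if there are functions
$G_\theta\in C^\infty(\T;GL_N(\C))$, $\theta\in\Theta$, with the following
properties. First,
\begin{equation}\label{eq:normal}
G_\theta T_\theta G_\theta^{-1}
=2\theta\cdot D+\diag(\gamma_1,\dots,\gamma_N)+K_\theta(x),
\end{equation}
where the $\gamma_j=\gamma_j(\theta)$ are constants and $K_\theta$ is
strictly upper triangular. Second, $G_\theta$ and $G_\theta^{-1}$ are
bounded in each $C^p(\T)$, uniformly in $\theta$.
The same bounds then hold for $K_\theta$.
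No continuity in $\theta$ is required.

\begin{lemma}\label{lem:gauge}
If $A$ is null-solvable or layered, then it admits triangular gauges.
\end{lemma}

\begin{proof}
Suppose that $A$ is null-solvable. Orthonormalizing a triangularizing
basis, we obtain a unitary matrix $U_\theta$ such that
$U_\theta(\theta\cdot A(x))U_\theta^{-1}$ is upper triangular for all $x$.
Its diagonal entries $g_j(x)$ are bounded in each $C^p$, uniformly in
$\theta$. Set
\[
\gamma_j=\widehat g_j(0),\qquad
\phi_j(x)=\sum_{n\ne0}\frac{\widehat g_j(n)}{2\theta\cdot n}\,e^{in\cdot x}.
\]
By \eqref{eq:divisors}, the $\phi_j$ are uniformly bounded in each $C^p$.
Since $2\theta\cdot D\phi_j=g_j-\gamma_j$, the matrix
$G_\theta=\diag(e^{\phi_1},\dots,e^{\phi_N})U_\theta$ satisfies
\eqref{eq:normal}.

Now let $A(x)=\mathsf A(t)$, where $t=n_*\cdot x$ and $\mathsf A$ is
$2\pi$-periodic. We may take $n_*$ to be primitive.
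Put $\beta=\theta\cdot n_*$, so that $|\beta|\ge|\nu\cdot n_*|>0$, and solve
\[
-2i\beta\,\Phi'+(\theta\cdot\mathsf A)\Phi=0,\qquad\Phi(0)=I.
\]
Write $\Phi(2\pi)=e^{2\pi J}$. Locally in $\theta$, the logarithm can be
chosen continuously, by cutting the plane along a ray that avoids the
spectrum of $\Phi(2\pi)$. Since $\Theta$ is compact, $J$ can be chosen
uniformly bounded. The function $\Pi(t)=\Phi(t)e^{-tJ}$ is periodic, and
\[
\Pi^{-1}T_\theta\Pi=2\theta\cdot D+2i\beta J.
\]
Choose a unitary $U_\theta$ that makes $U_\theta JU_\theta^{-1}$ upper
triangular, and take $G_\theta=U_\theta\Pi^{-1}$.
\end{proof}

\section{Injectivity at complex quasimomenta}\label{sec:inj}

The following theorem is the analytic part of the paper.
Its proof occupies this section.

\begin{theorem}\label{thm:inj}
Suppose that $A$ admits triangular gauges, and let
$B\in C^\infty(\T;\M_N)$. For every sufficiently large $\tau$, there is
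$s_0\in[0,1]$ such that $H((s_0+i\tau)\nu)$ is injective.
\end{theorem}

\subsection{Location of the largest Fourier coefficient}

Null solutions are smooth by ellipticity, so their Fourier coefficients
attain a maximum in norm.

\begin{lemma}\label{lem:location}
There is a constant $C_0$ with the following property.
Let $\tau\ge1$, $s\in[0,1]$ and $k=(s+i\tau)\nu$.
If $H(k)u=0$, $u\ne0$, and $|\widehat u|$ is maximal at $n$, then
$\dist(n,\tau\mathbb S)\le C_0$.
\end{lemma}

\begin{proof}
Normalize $|\widehat u(n)|=1$. The $n$th Fourier component of the
equation and the rapid decay of $\widehat A$ and $\widehat B$ give
\begin{equation}\label{eq:symbol}
|(n+k)\cdot(n+k)|\le C(|n|+\tau).
\end{equation}
Write $\xi=n+s\nu=\xi'+y\nu$, with $\xi'\perp\nu$. Then
\[
(n+k)\cdot(n+k)=(|\xi'|+\tau-iy)(|\xi'|-\tau+iy).
\]
The first factor has modulus at least
$(|\xi|^2+\tau^2)^{1/2}\ge c(|n|+\tau)$. The second has modulus
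$\dist(\xi,\tau\mathbb S)$. The claim follows from \eqref{eq:symbol}.
\end{proof}

\subsection{The local operators and their resonances}

Let $\mathcal C_\tau=\{n\in\Lambda:\dist(n,\tau\mathbb S)\le C_0\}$.
This set has at most $C\tau^d$ elements.
For each $n\in\mathcal C_\tau$, fix $\omega\in\mathbb S$ with
$|n-\tau\omega|\le C_0$, and put
\[
\theta=\omega+i\nu,\qquad r=n-\tau\omega,\qquad G=G_\theta.
\]
These choices do not depend on $s$. For $s\in\C$ we have
$n+(s+i\tau)\nu=\tau\theta+r+s\nu$. Since $\theta$ is null,
\[
H(\tau\theta+r+s\nu)=\tau(T_\theta+2\theta\cdot r+2is)+H(r+s\nu).
\]
By \eqref{eq:normal}, it follows that
\begin{equation}\label{eq:L}
L(s):=\tau^{-1}G\,H(n+(s+i\tau)\nu)\,G^{-1}=P(s)+\tau^{-1}R(s),
\end{equation}
where
\[
\begin{aligned}
P(s)&=2\theta\cdot(D+r)+2is+\diag(\gamma_1,\dots,\gamma_N)+K_\theta,\\
R(s)&=G\,H(r+s\nu)\,G^{-1}.
\end{aligned}
\]
The dependence on $n$ is suppressed in the notation.
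For $|s|\le2$, the second-order operator $R(s)$ has uniformly smooth
coefficients. Hence, for every $p$,
\begin{equation}\label{eq:decay}
|K_\theta(m,m')|\le C_p\jb{m-m'}^{-p},\qquad
|R(s)(m,m')|\le C_p\jb{m'}^2\jb{m-m'}^{-p}.
\end{equation}
The operator $P(s)-K_\theta$ is diagonal. Its entry at frequency $m$
and component $j$ is
\begin{equation}\label{eq:res}
2i(s-s_{m,j}),\qquad s_{m,j}=i\theta\cdot(m+r)+\tfrac i2\gamma_j.
\end{equation}

Introduce the scale and the box
\begin{equation}\label{eq:scale}
\ell=\tau^{1/(2dN+4)},\qquad Q=\{m\in\Lambda:|m|\le(3N+4)\ell\}.
\end{equation}
By \eqref{eq:divisors}, we can choose $\delta=c_1\ell^{-d}\le1/4$, with
$c_1>0$ fixed, so that $|s_{m,j}-s_{m',j}|>6\delta$ for all $j$ and all
distinct $m,m'\in Q$. Consequently, for every $s\in\C$,
\begin{equation}\label{eq:few}
\#\{(m,j):m\in Q,\ |s-s_{m,j}|\le3\delta\}\le N.
\end{equation}

\begin{lemma}\label{lem:regular}
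Fix $p\ge0$, and let $\tau$ be sufficiently large.
Suppose that $\Omega\subset Q$, $|s|\le2$, and
\[
|s-s_{m,j}|\ge\frac{\delta}{2N+2}\qquad(m\in\Omega,\ 1\le j\le N).
\]
Then, for every $\vartheta\in[0,1]$, the matrix
$(P(s)+\vartheta\tau^{-1}R(s))_\Omega$ is invertible, and
\begin{equation}\label{eq:regular}
\bigl\|(P(s)+\vartheta\tau^{-1}R(s))_\Omega^{-1}\bigr\|_p\le C_p\ell^{dN}.
\end{equation}
\end{lemma}

\begin{proof}
Write $P(s)_\Omega=\mathsf D+\mathsf K$, where $\mathsf D$ has the
entries \eqref{eq:res} and $\mathsf K=(K_\theta)_\Omega$.
We have $\|\mathsf D^{-1}\|_p\le C\ell^d$ and $\|\mathsf K\|_p\le C_p$.
The matrix $\mathsf D^{-1}\mathsf K$ is strictly upper triangular in the
component index, so its $N$th power vanishes. Therefore
\[
P(s)_\Omega^{-1}=\sum_{j=0}^{N-1}(-\mathsf D^{-1}\mathsf K)^j\mathsf D^{-1},
\qquad\|P(s)_\Omega^{-1}\|_p\le C_p\ell^{dN}.
\]
By \eqref{eq:decay}, $\|R(s)_\Omega\|_p\le C_p\ell^2$.
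Since $\tau^{-1}\ell^{dN+2}=\tau^{-1/2}$, a Neumann series gives
\eqref{eq:regular}.
\end{proof}

\begin{remark}
The exponent in \eqref{eq:regular} does not depend on $p$.
Thus the inverse has arbitrarily fast off-diagonal decay at the cost
of one fixed power of $\ell$.
\end{remark}

\subsection{One quasimomentum for all boxes}

For $1\le q\le N+1$, define the balls and shells
\[
\begin{aligned}
\Omega_q&=\{m\in\Lambda:|m|\le(3q-\tfrac12)\ell\},\\
\Sigma_q&=\{m\in\Lambda:(3q-2)\ell<|m|\le(3q+1)\ell\}.
\end{aligned}
\]
All of them lie in $Q$, and the shells are pairwise disjoint.

\begin{lemma}\label{lem:choice}
For every sufficiently large $\tau$, there is $s_0\in[0,1]$ such that,
for all $n\in\mathcal C_\tau$ and all $1\le q\le N+1$, the matrix
$L(s_0)_{\Omega_q}$ is invertible and
\begin{equation}\label{eq:choice}
\|L(s_0)_{\Omega_q}^{-1}\|_0\le C\ell^{dN}\tau^{(d+1)N}.
\end{equation}
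\end{lemma}

\begin{proof}
The matrix $L(s)_{\Omega_q}$ is a quadratic polynomial in $s$ with leading
coefficient $\tau^{-1}I$. Its determinant thus has at most $C\ell^d$ zeros.
Let $Z\subset\C$ be the union of these zeros over all $n$ and $q$. Then
$\#Z\le C\tau^d\ell^d\le C\tau^{d+1/2}$. For large $\tau$, we can
therefore choose $s_0\in[0,1]$ with
\begin{equation}\label{eq:avoid}
\dist(s_0,Z)\ge\tau^{-d-1}.
\end{equation}

Fix $n$ and $q$, and write $\Omega=\Omega_q$. By \eqref{eq:few}, there is
a radius $\delta'\in[\delta,2\delta]$ such that the circle
$|s-s_0|=\delta'$ has distance at least $\delta/(2N+2)$ from every
$s_{m,j}$ with $m\in Q$. Indeed, the excluded radii have total length at
most $N\delta/(N+1)$. Lemma~\ref{lem:regular} applies at each point of this
circle, for every $\vartheta\in[0,1]$. By the argument principle,
$\det L(s)_\Omega$ has the same number of zeros inside the circle as
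\[
\det P(s)_\Omega=\prod_{m\in\Omega}\prod_{j=1}^N2i(s-s_{m,j}).
\]
By \eqref{eq:few}, this number $N'$ is at most $N$.

Let $z_1,\dots,z_{N'}$ be these zeros of $\det L(s)_\Omega$, listed with
multiplicity. By Cramer's rule,
\[
\Psi(s)=\Bigl(\prod_{j=1}^{N'}(s-z_j)\Bigr)L(s)_\Omega^{-1}
\]
extends holomorphically to the closed disk. On the circle we have
$|s-z_j|\le4\delta\le1$, so \eqref{eq:regular} gives
$\|\Psi(s)\|_0\le C\ell^{dN}$. The maximum principle gives the same bound
at $s_0$. Together with \eqref{eq:avoid}, this proves \eqref{eq:choice}.
\end{proof}

\subsection{Separation by a nonresonant shell}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
Fix
\begin{equation}\label{eq:p}
p>2dN+(d+1)N(2dN+4).
\end{equation}
Let $\tau$ be large, take $s_0$ from Lemma~\ref{lem:choice}, and suppose
that $H((s_0+i\tau)\nu)u=0$ with $u\ne0$. Normalize $u$ so that
$\max|\widehat u|=|\widehat u(n)|=1$.
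By Lemma~\ref{lem:location}, $n\in\mathcal C_\tau$.
With the objects attached to this $n$, put
\[
v=Ge^{-in\cdot x}u,\qquad L=L(s_0).
\]
Then $Lv=0$ and $\sup|\widehat v|\le C$. Moreover,
$\widehat u(n)=\sum_m\widehat{G^{-1}}(-m)\widehat v(m)$, and
$\widehat{G^{-1}}$ decays rapidly, uniformly in $\theta$.
For large $\tau$, it follows that
\begin{equation}\label{eq:lower}
\max_{|m|\le\ell}|\widehat v(m)|\ge c>0.
\end{equation}
Since $\tau^{-1}\jb{m}^2\le C$ on $Q$, the bounds \eqref{eq:decay} also give
\begin{equation}\label{eq:off}
\sum_{m'\ne m}\jb{m-m'}^p|L(m,m')|\le C_p,\qquad m\in Q.
\end{equation}

\emph{Step 1: decay in a shell.}
By \eqref{eq:few}, one of the $N+1$ shells, say $\Sigma=\Sigma_q$,
contains no $m$ with $\min_j|s_0-s_{m,j}|\le3\delta$.
Lemma~\ref{lem:regular} applies to $L_\Sigma$. For $m\in\Sigma$, the
equation $Lv=0$ gives
\[
\widehat v(m)=-\sum_{m'\in\Sigma}\ \sum_{m''\notin\Sigma}
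L_\Sigma^{-1}(m,m')\,L(m',m'')\,\widehat v(m'').
\]
If $(3q-1)\ell\le|m|\le3q\ell$, then every term satisfies
$\jb{m-m'}\jb{m'-m''}\ge|m-m''|\ge\ell$.
Hence \eqref{eq:regular} and \eqref{eq:off} yield
\begin{equation}\label{eq:shell}
|\widehat v(m)|\le C_p\ell^{dN-p},\qquad(3q-1)\ell\le|m|\le3q\ell.
\end{equation}

\emph{Step 2: restriction to the enclosed ball.}
Let $\Omega=\Omega_q$. For $m\in\Omega$,
\[
\bigl(L_\Omega\widehat v|_\Omega\bigr)(m)
=-\sum_{m'\notin\Omega}L(m,m')\widehat v(m').
\]
If $|m'|\le3q\ell$, we use \eqref{eq:shell}. Otherwise
$|m-m'|\ge\ell/2$. By \eqref{eq:off}, the right side is therefore at most
$C_p\ell^{dN-p}$ in norm. The set $\Omega$ contains every lattice point
with $|m|\le\ell$, so \eqref{eq:choice} and \eqref{eq:lower} imply
\[
c\le C_p\,\ell^{2dN-p}\,\tau^{(d+1)N}.
\]
By \eqref{eq:scale} and \eqref{eq:p}, the right side tends to zero as
$\tau\to\infty$. This is a contradiction.
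\end{proof}

\section{Flat bands for nonsolvable classes in the plane}\label{sec:plane}

Throughout this section, $d=2$ and $\mathcal D=D_1+iD_2$.
We call $a\in C^\infty(\T;\M_N)$ \emph{magic} if $\mathcal D+a+\kappa$ has
a nonzero kernel on $\T$ for every $\kappa\in\C$.
We prove the following statement.

\begin{theorem}\label{thm:magic}
If a complex subspace $\mathfrak v\subset\M_N$ generates a nonsolvable
Lie algebra $\mathfrak g$, then $C^\infty(\T;\mathfrak v)$ contains
a magic function.
\end{theorem}

For $\mathfrak g$-valued functions $a$ and $\xi$, we have
$e^{-\xi}(\mathcal D+a)e^\xi=\mathcal D+a^\xi$, where
\begin{equation}\label{eq:action}
a^\xi=e^{-\xi}ae^\xi
+\sum_{j\ge0}\frac{(-\operatorname{ad}\xi)^j}{(j+1)!}\,\mathcal D\xi.
\end{equation}
The function $a^\xi$ is again $\mathfrak g$-valued. For smooth $\xi$,
it is magic if and only if $a$ is.

\subsection{An unstable bundle and a robust family}

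\begin{lemma}\label{lem:base}
There is a magic function $a_0\in C^\infty(\T;\mathfrak g)$.
\end{lemma}

\begin{proof}
By the Levi decomposition, there is an injective homomorphism
$\iota:\mathfrak{sl}_2(\C)\to\mathfrak g\subset\M_N$.
It integrates to a representation of $SL_2(\C)$ on $\C^N$, whose weights
$w_1,\dots,w_N$ include a positive integer.

Regard $\T$ as an elliptic curve with coordinate $x_1+ix_2$, and let
$\mathcal L$ be a holomorphic line bundle of degree one.
The $SL_2(\C)$-bundle $\mathcal L\oplus\mathcal L^{-1}$ is smoothly
trivial, because $SL_2(\C)$ is simply connected and $\T$ is a surface.
In a smooth trivialization, its Dolbeault operator is a constant multiple
of $\mathcal D+b$, with $b\in C^\infty(\T;\mathfrak{sl}_2(\C))$.
Put $a_0=\iota(b)$. Then $\mathcal D+a_0$ defines the associated
holomorphic bundle $\bigoplus_j\mathcal L^{w_j}$.

Adding $\kappa$ tensors this bundle with a line bundle of degree zero.
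One summand still has positive degree, so it has a nonzero holomorphic
section by the Riemann--Roch theorem.
\end{proof}

A \emph{family} will mean a continuous map $t\mapsto a_t$ from a closed
finite-dimensional ball $\mathbb B$ into $C^\infty(\T;\mathfrak g)$.
We call it \emph{robust} if there is $\eta>0$ such that every family
$(b_t)_{t\in\mathbb B}$ with $\sup_t\|b_t-a_t\|_\infty<\eta$ has a magic
member. In particular, a robust family itself has a magic member.

\begin{lemma}\label{lem:robust}
There is a robust family.
\end{lemma}

\begin{proof}
The elliptic operator $\xi\mapsto\mathcal D\xi+[a_0,\xi]$ is Fredholm from
$W^{1,4}(\T;\mathfrak g)$ to $L^4(\T;\mathfrak g)$. Choose a closed
complement $\mathcal X$ of its kernel. Choose also a finite-dimensional
complement $\mathcal F$ of its range, consisting of smooth functions.
Since $W^{1,4}(\T)$ is a Banach algebra of continuous functions,
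\[
\mathcal X\times\mathcal F\longrightarrow L^4(\T;\mathfrak g),\qquad
(\xi,t)\longmapsto(a_0+t)^\xi,
\]
is a smooth map. Its derivative at the origin is the isomorphism
$(\xi,t)\mapsto\mathcal D\xi+[a_0,\xi]+t$. Let $\pi$ be the
$\mathcal F$-component of its local inverse. Then $\pi$ is continuous
near $a_0$, and $\pi(a_0+t)=t$ for small $t$.

If $b$ is smooth and $\pi(b)=0$, then $b=a_0^\xi$ for some
$\xi\in W^{1,4}$. Multiplication by $e^{-\xi}$ takes null solutions of
$\mathcal D+a_0+\kappa$ to null solutions of $\mathcal D+b+\kappa$,
which are smooth by ellipticity. Hence $b$ is magic.

Let $\mathbb B\subset\mathcal F$ be a small closed ball centered at zero,
and put $a_t=a_0+t$. If a family $(b_t)$ is sufficiently close to $(a_t)$
in the uniform norm, then $t\mapsto t-\pi(b_t)$ is defined and maps
$\mathbb B$ continuously into itself. Brouwer's theorem gives a fixed
point, at which $\pi(b_t)=0$.
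\end{proof}

\subsection{Removal of a Lie bracket}

\begin{lemma}\label{lem:bracket}
Let $\mathfrak w\subset\mathfrak g$ be a complex subspace, and let
$X,Y\in\mathfrak w$ satisfy $[X,Y]\notin\mathfrak w$.
If there is a robust family with values in $\mathfrak w+\C[X,Y]$,
then there is one with values in $\mathfrak w$.
\end{lemma}

\begin{proof}
Write the given family as $a_t=w_t+\phi_t[X,Y]$, where $w_t$ is
$\mathfrak w$-valued and $\phi_t$ is scalar. Let $\eta$ be its robustness
constant. For a large $n\in\Lambda$, put $\zeta=n_1+in_2$, choose
$\epsilon\in\C$ with $\epsilon^2\zeta=-1$, and define
\[
\xi_t=\epsilon\bigl(\phi_te^{in\cdot x}X+e^{-in\cdot x}Y\bigr).
\]
Both $\xi_t$ and $\mathcal D\xi_t$ take values in $\mathfrak w$.
As $|n|\to\infty$, uniformly in $t$ and $x$,
\[
\begin{aligned}
\mathcal D\xi_t
&=\epsilon\zeta\bigl(\phi_te^{in\cdot x}X-e^{-in\cdot x}Y\bigr)+O(|\epsilon|),\\
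[\xi_t,\mathcal D\xi_t]&=2\phi_t[X,Y]+O(|\epsilon|^2).
\end{aligned}
\]
The terms with $j\ge2$ in \eqref{eq:action} contribute
$O(|\epsilon|^3|\zeta|)=O(|\epsilon|)$. Therefore
\begin{equation}\label{eq:tilde}
a_t^{\xi_t}=a_t+\mathcal D\xi_t-\tfrac12[\xi_t,\mathcal D\xi_t]+O(|\epsilon|)
=\widetilde a_t+O(|\epsilon|),
\end{equation}
where the family $\widetilde a_t=w_t+\mathcal D\xi_t$ is
$\mathfrak w$-valued.

For any family $(b_t)$,
\[
b_t^{-\xi_t}-a_t=e^{\xi_t}\bigl(b_t-a_t^{\xi_t}\bigr)e^{-\xi_t}.
\]
Fix $n$ so large that $\|e^{\xi_t}\|_\infty\|e^{-\xi_t}\|_\infty\le2$ for
all $t$ and the error in \eqref{eq:tilde} is at most $\eta/4$.
If $\sup_t\|b_t-\widetilde a_t\|_\infty<\eta/4$, then
$\sup_t\|b_t^{-\xi_t}-a_t\|_\infty<\eta$. Thus some $b_t^{-\xi_t}$ is
magic, and so is the corresponding $b_t$.
Hence $(\widetilde a_t)$ is robust.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magic}]
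A subspace that contains $\mathfrak v$ and is properly contained in
$\mathfrak g$ is not closed under brackets. Hence there is a finite chain
\[
\mathfrak v=\mathfrak w_0\subset\mathfrak w_1\subset\dots
\subset\mathfrak w_h=\mathfrak g
\]
in which each space is obtained by adjoining one bracket of two elements
of its predecessor. Start with the family of Lemma~\ref{lem:robust} and
apply Lemma~\ref{lem:bracket} down the chain.
The result is a robust $\mathfrak v$-valued family, which has a magic member.
\end{proof}

\section{Absolute continuity and the applications}\label{sec:assembly}

We now deduce the results stated in the introduction.

\subsection{The two main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:gauge}, $A$ admits triangular gauges.
Given $z\in\C$, apply Theorem~\ref{thm:inj} with $B-zI$ in place of $B$.
Then $H(k)-z$ is injective for some $k\in\C^d$, so $z$ is not an
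eigenvalue of $H$, by (F1). The last assertion follows from (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (ii). The null vectors in $\C^2$ are the multiples of $(1,\pm i)$.
If $H$ is self-adjoint, then $A_1$ and $A_2$ are Hermitian, so
$A_1-iA_2=(A_1+iA_2)^*$. The adjoints of a solvable Lie algebra of
matrices form a solvable Lie algebra. Thus $A$ is null-solvable, and
Theorem~\ref{thm:A} gives (i).

If (ii) fails, take a magic $\mathfrak v$-valued function $a$ from
Theorem~\ref{thm:magic}, and put
\[
H=(\mathcal D+a)^*(\mathcal D+a).
\]
This nonnegative self-adjoint operator has the form \eqref{eq:H}, with
$A_1=a+a^*$ and $A_2=i(a^*-a)$. In particular, $A_1+iA_2=2a$ takes values
in $\mathfrak v$. For real $k$, the kernel of $H(k)$ contains that of
$\mathcal D+a+k_1+ik_2$, which is nonzero. By (F1), $0$ is an eigenvalue
of $H$.
\end{proof}

\subsection{Spin--orbit, Dirac and layered operators}

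\begin{proof}[Proof of Corollary~\ref{cor:spin}]
In case (i), the matrices $\theta\cdot A(x)$ commute for each fixed
$\theta$. In case (ii), let $\theta\ne0$ be null, and put
$\theta^\perp=\{y\in\C^3:y\cdot\theta=0\}$. Then
\[
\theta\cdot A=(\theta\cdot a)I+S\cdot(E\times\theta+b\theta),
\qquad E\times\theta+b\theta\in\theta^\perp.
\]
For $y,y'\in\theta^\perp$, we have
$[S\cdot y,S\cdot y']=iS\cdot(y\times y')$ and
$y\times y'\in\C\theta\subset\theta^\perp$.
Thus $\C I+S\cdot\theta^\perp$ is a Lie algebra whose derived algebra has
dimension at most one. It is therefore solvable, and
Theorem~\ref{thm:A} applies in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dirac}]
An $L^2$ eigenfunction with eigenvalue $z$ belongs to every Sobolev
space. It is annihilated by $(\alpha\cdot D)(\alpha\cdot D+V-z)$, which
has the form \eqref{eq:H} with
\[
\theta\cdot A=(\sigma_1\otimes(\sigma\cdot\theta))(V-z).
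\]
For a nonzero null vector $\theta$, the matrix $\sigma\cdot\theta$ is
nonzero and has square zero. Its kernel and range are therefore the same
line $\C\chi$. Hence $\theta\cdot A(x)$ maps $\C^2\otimes\C^2$ into
$\C^2\otimes\chi$ and induces zero on the quotient.
Since $(\sigma\cdot\theta)\sigma_j\chi=2\theta_j\chi$, formula
\eqref{eq:V} shows that it acts on $\C^2\otimes\chi$ as
\[
2(\theta\cdot a(x))I+2(\theta\cdot F(x))\sigma_1\Xi.
\]
These matrices commute, so $A$ is null-solvable. By Theorem~\ref{thm:A},
the eigenfunction vanishes. Fact (F2) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layered}]
The first assertion follows from Lemma~\ref{lem:gauge} and
Theorem~\ref{thm:inj}, exactly as in the proof of Theorem~\ref{thm:A}.

For the second, let $u$ be an elastic eigenfunction with eigenvalue $z$.
It belongs to every Sobolev space. As in \cite{AITY}, we adjoin the
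unknown $f=\Div u$. With $\varepsilon=\frac12(\nabla u+\nabla u^T)$, the
equation and its divergence read
\begin{gather*}
\mu\Delta u+(\lambda+\mu)\nabla f+f\nabla\lambda
+2\varepsilon\nabla\mu+z\rho u=0,\\
(\lambda+2\mu)\Delta f+2\nabla\mu\cdot\Delta u
+2\nabla(\lambda+\mu)\cdot\nabla f+f\Delta\lambda
+2\varepsilon:\nabla^2\mu+z(\rho f+\nabla\rho\cdot u)=0.
\end{gather*}
Use the first equation to eliminate $\Delta u$ from the second, and
divide the equations by $-\mu$ and $-(\lambda+2\mu)$, respectively.
Then $(u,f)$ is annihilated by an operator of the form \eqref{eq:H}.
Its first-order coefficients involve only $\lambda$, $\mu$ and their
derivatives, so they are layered. The first assertion gives $u=0$,
and (F2) completes the proof.
\end{proof}

\end{document}
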